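\documentclass[12pt]{article}
\usepackage[top=3.3cm,bottom=3.2cm,left=3.2cm,right=3.2cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\Fi}{\mathbb{F}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Ind}{\operatorname{Index}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{Partial Scalar Curvatures and a Signed Count\\ of Critical Points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Onti, Polymerakis and Vlachos that bounds the Betti numbers of a compact submanifold of a Euclidean space or a sphere by the integral of $(c+H^2-\rho^\perp-\rho_k)^{n/2}$, $1\leq k\leq n-1$, together with the accompanying sphere theorem. The idea is to count the maxima and minima of height functions with a negative sign. The constant obtained depends only on the dimension, and the Poincar\'e conjecture is not used. We also show that the pointwise estimate behind the original argument fails in codimension at least three. Our proof does not rely on that estimate.
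\end{abstract}

\section{Introduction}

The extent to which curvature controls the topology of a submanifold is a classical theme of differential geometry. One way to study it is to start from a pointwise inequality between intrinsic and extrinsic curvatures, and to ask how much topology is possible when the inequality is close to an equality in an integral sense.

Let $f\colon M^n\to\Q_c^{n+m}$ be an isometric immersion into the simply connected space form of curvature $c$. Write $\rho$ for the normalized scalar curvature, $H$ for the length of the mean curvature vector, and $\rho^\perp=\|R^\perp\|/n(n-1)$ for the normal scalar curvature. The DDVV inequality
$$
\rho\leq c+H^2-\rho^\perp
$$
was conjectured in \cite{DDVV} and proved by Ge and Tang \cite{GT} and by Lu \cite{Lu}. For surfaces it goes back to Wintgen \cite{Wi} and to Guadalupe and Rodriguez \cite{GR}.

Onti, Polymerakis and Vlachos \cite{OPV} replaced $\rho$ by the \emph{$k$-th scalar curvature} $\rho_k$, the mean of the $k$ smallest eigenvalues of $\Ric/(n-1)$. Thus $\rho_1\leq\dots\leq\rho_n=\rho$. Their main theorem states that, for $k<n$ and $c\geq0$, the $L^{n/2}$-norm of $c+H^2-\rho^\perp-\rho_k$ controls the Betti numbers. The analogous result for $c+H^2-\rho$ is due to Shiohama and Xu \cite{SX2}.

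The purpose of this note is to give a short proof of that theorem, in a somewhat stronger form. Manifolds are connected and have no boundary. For a Morse function $h$ on a compact manifold $M^n$, let $\mu_i(h)$ be the number of its critical points of index $i$, and put
$$
\mu(h)=\sum_{i=1}^{n-1}\mu_i(h),\qquad \mu(M)=\min_h\mu(h).
$$
An \emph{Eells-Kuiper manifold} \cite{EK} is a compact manifold that carries a Morse function with exactly three critical points.

\begin{theorem}\label{main}
For each $n\geq3$ there is a constant $\varepsilon(n)>0$ with the following property. Let $f\colon M^n\to\Q_c^{n+m}$, $c\geq0$, $m\geq1$, be an isometric immersion of a compact Riemannian manifold, let $1\leq k\leq n-1$, and set
$$
E_k(f)=\int_{M^n}(c+H^2-\rho^\perp-\rho_k)^{n/2}\,dM.
$$
Then, for every field $\Fi$,
\begin{equation}\label{mainineq}
E_k(f)\geq\varepsilon(n)\,\mu(M)\geq\varepsilon(n)\sum_{i=1}^{n-1}b_i(M^n;\Fi).
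\end{equation}
If $E_k(f)<2\varepsilon(n)$, then $M^n$ is homeomorphic to $\Sf^n$ or is an Eells-Kuiper manifold. If $E_k(f)<\varepsilon(n)$, then $M^n$ is homeomorphic to $\Sf^n$.
\end{theorem}

Taking $\varepsilon_k(n,m)=\varepsilon(n)$ gives Theorem 1 of \cite{OPV} in full, and with it Corollaries 2 and 3 there. As in \cite{OPV}, the constant is not explicit.

Averaging over height functions is the method of Chern and Lashof \cite{CL}, refined index by index by Kuiper \cite{Ku} and by Shiohama and Xu \cite{SX}. Combining it with an algebraic inequality obtained by compactness is the scheme of \cite{Vl,OV,OPV}, and we follow this scheme too. The difference lies in what is averaged. In \cite{OPV} it is $\mu(h)$. The corresponding curvature density vanishes at umbilical points, just as the integrand of $E_k$ does, so two rates of vanishing have to be compared. We average
$$
4\mu(h)-\mu_0(h)-\mu_n(h)
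$$
instead. Its density is \emph{strictly negative} at umbilical points with nonzero second fundamental form, so there are no rates to compare. The subtraction is harmless because $\mu_0+\mu_n\leq\mu+2$ on a connected manifold. Besides elementary Morse theory, the proof uses only the DDVV inequality with its equality case, which is also an input of \cite{OPV}. Reeb's theorem takes the place of the Poincar\'e conjecture.

Some such change is necessary, since the comparison of rates asserted in \cite[Proposition 9(i)]{OPV} is false for $m\geq3$. The argument below therefore also closes a gap in the original proof. All statement numbers from \cite{OPV}, and our comments on them, refer to its arXiv version.

The note is arranged as follows. Section 2 introduces the signed density and proves a lemma about it. Section 3 applies the lemma to the integrand of $E_k$, and Section 4 proves Theorem \ref{main}. Section 5, which is not needed for the proof, contains the counterexample to the pointwise estimate.

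\section{An auxiliary lemma}

Let $V$ and $W$ be Euclidean vector spaces of dimensions $n\geq3$ and $m\geq1$, and let $\Sym(V\times V,W)$ be the space of symmetric bilinear maps $\beta\colon V\times V\to W$ with its Euclidean norm. For $\xi\in W$, define the self-adjoint operator $A_\xi$ on $V$ by $\langle A_\xi x,y\rangle=\langle\beta(x,y),\xi\rangle$. The form $\beta$ is \emph{umbilical} if $\beta=\langle\cdot,\cdot\rangle\eta$ for some $\eta\in W$. On any Euclidean space, $\gamma$ denotes the standard Gaussian probability measure.

For a self-adjoint operator $A$ on $V$, put
$$
D(A)=\begin{cases}
4\,|\det A| & \text{if $A$ has eigenvalues of both signs},\\
-|\det A| & \text{otherwise},
\end{cases}
$$
and define the \emph{signed density} of $\beta$ by
$$
\Psi(\beta)=\int_W D(A_\xi)\,d\gamma(\xi).
$$

\begin{lemma}\label{aux}
Let $\varphi\colon\Sym(V\times V,W)\to[0,\infty)$ be continuous, with $\varphi(t\beta)=t^2\varphi(\beta)$ for $t\geq0$. If $\varphi$ vanishes only at umbilical forms, then $\Psi\leq C\varphi^{n/2}$ for some constant $C>0$.
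\end{lemma}

\begin{proof}
The function $D$ is continuous at invertible operators because the signature is locally constant there, and at singular ones because $|D|\leq4|\det|$. Since $|D(A_\xi)|\leq4\|\beta\|^n\|\xi\|^n$, dominated convergence shows that $\Psi$ is continuous. Hence
$$
K=\{\beta:\|\beta\|=1,\ \Psi(\beta)\geq0\}
$$
is compact. It contains no umbilical form, since for $\eta\neq0$ we have
$$
\Psi(\langle\cdot,\cdot\rangle\eta)=-\int_W|\langle\eta,\xi\rangle|^n\,d\gamma(\xi)<0.
$$
So $\varphi>0$ on $K$, and $\Psi/\varphi^{n/2}$ is bounded on $K$ by some $C>0$. On the rest of the unit sphere $\Psi<0\leq C\varphi^{n/2}$. Both sides are positively homogeneous of degree $n$, so the inequality holds everywhere.
\end{proof}

\section{Algebraic preliminaries}

Given $\beta\in\Sym(V\times V,W)$, set $\cH=(\tr\beta)/n$ and $H=\|\cH\|$, and let $B_\xi=A_\xi-\langle\cH,\xi\rangle I$ be the traceless part of $A_\xi$. Fix an orthonormal basis $\xi_1,\dots,\xi_m$ of $W$ and abbreviate $A_a=A_{\xi_a}$, $B_a=B_{\xi_a}$. Define
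\begin{gather}
\Ric=\sum_a\big((\tr A_a)A_a-A_a^2\big)=(n-1)H^2I+(n-2)B_{\cH}-\sum_aB_a^2,\label{ric}\\
\rho^\perp=\frac{1}{n(n-1)}\Big(\sum_{a,b}\|[B_a,B_b]\|^2\Big)^{1/2},\label{perp}
\end{gather}
where operators carry the Hilbert-Schmidt norm. Let $\rho_k$ be the mean of the $k$ smallest eigenvalues of $\Ric/(n-1)$, and $\rho=\rho_n$. When $\beta$ is the second fundamental form of a Euclidean submanifold at a point, the Gauss and Ricci equations show that these are the curvatures of the Introduction. The trace of \eqref{ric} gives
\begin{equation}\label{trace}
n(n-1)(H^2-\rho)=\sum_a\|B_a\|^2.
\end{equation}

We use the DDVV inequality in its matrix form.

\begin{theorem}[Ge-Tang \cite{GT}, Lu \cite{Lu}]\label{ddvv}
Real symmetric $n\times n$ matrices $B_1,\dots,B_m$ satisfy
$$
\sum_{a,b}\|[B_a,B_b]\|^2\leq\Big(\sum_a\|B_a\|^2\Big)^2.
$$
If equality holds and the matrices are not all zero, then, after orthogonal changes of basis in $\R^n$ and in $\R^m$,
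$$
B_1=s\begin{pmatrix}1&0\\0&-1\end{pmatrix}\oplus0,\quad
B_2=s\begin{pmatrix}0&1\\1&0\end{pmatrix}\oplus0,\quad
B_a=0\ \text{ for }a\geq3,
$$
for some $s\in\R$.
\end{theorem}

All we need from the equality case is that, for $n\geq3$, the matrices $B_a$ have a common nonzero null vector. The description of the zeros of $\varphi$ in the next proof is the observation made in \cite[Proposition 8(i)]{OPV}.

\begin{proposition}\label{prop}
For each $n\geq3$ there is a constant $C(n)>0$ such that, for every $W$ and every $\beta\in\Sym(V\times V,W)$, the quantity $\varphi(\beta)=H^2-\rho^\perp-\rho_{n-1}$ is nonnegative and
$$
\Psi(\beta)\leq C(n)\,\varphi(\beta)^{n/2}.
$$
\end{proposition}

\begin{proof}
Write
$$
\varphi=(H^2-\rho^\perp-\rho)+(\rho-\rho_{n-1}).
$$
The first term is nonnegative by \eqref{perp}, \eqref{trace} and Theorem \ref{ddvv}. The second is nonnegative and vanishes only if $\Ric=(n-1)\rho I$. Suppose that $\varphi(\beta)=0$, so that both terms vanish. By Theorem \ref{ddvv} there is a vector $e\neq0$ with $B_\xi e=0$ for all $\xi$. Then \eqref{ric} gives $\Ric e=(n-1)H^2e$, and hence $\rho=H^2$. By \eqref{trace}, $\beta$ is umbilical. Since $\varphi$ is continuous and homogeneous of degree two, Lemma \ref{aux} gives the inequality for each fixed $W$.

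Finally, the values of $\beta$ span a subspace $W_0\subset W$ of dimension at most $n(n+1)/2$. The operator $A_\xi$ depends only on the orthogonal projection of $\xi$ to $W_0$, and this projection takes $\gamma$ to $\gamma$. Thus $\Psi(\beta)$ and $\varphi(\beta)$ do not change when $W$ is replaced by another Euclidean space containing $W_0$. The constant for $V=\R^n$, $W=\R^{n(n+1)/2}$ therefore works in all cases.
\end{proof}

\section{Proof of the result}

We begin with two standard facts. Let $h$ be a Morse function on a compact manifold $M^n$, $n\geq3$. The Morse inequalities \cite[\S5]{Mi} give $\mu_i(h)\geq b_i(M^n;\Fi)$ and $\mu_1(h)-\mu_0(h)\geq b_1-b_0\geq-1$. Applying the latter to $h$ and to $-h$, we get
\begin{equation}\label{ends}
\mu_0(h)\leq1+\mu_1(h),\qquad\mu_n(h)\leq1+\mu_{n-1}(h).
\end{equation}
As $n-1\neq1$, it follows that
\begin{equation}\label{morse}
\mu_0(h)+\mu_n(h)\leq\mu(h)+2.
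\end{equation}

Next, let $f\colon M^n\to\R^N$ be an isometric immersion with normal bundle $N_fM$ and second fundamental form $\alpha_f$. The height function $h_u=\langle f,u\rangle$ is a Morse function for almost every $u\in\R^N$, and
\begin{equation}\label{CL}
\int_{\R^N}\mu_i(h_u)\,d\gamma(u)
=(2\pi)^{-n/2}\int_{M^n}\int_{\{\xi\in N_fM(p):\,\Ind A_\xi=i\}}|\det A_\xi|\,d\gamma(\xi)\,dM<\infty.
\end{equation}
This is the Chern-Lashof formula for index $i$ \cite{CL,Ku,SX}, in the Gaussian form familiar as the Kac-Rice formula \cite{AT}. We recall why it holds. Consider $\nu\colon N_fM\to\R^N$, $\nu(p,\xi)=\xi$. Its differential is the identity on vertical vectors and sends the horizontal lift of $X\in T_pM$ to $-f_*A_\xi X$. So its Jacobian has absolute value $|\det A_\xi|$. The points of $\nu^{-1}(u)$ correspond to the critical points of $h_u$, and the Hessian of $h_u$ at such a point is $A_u$. By Sard's theorem, almost every $h_u$ is a Morse function. The area formula for $\nu$ on the open set where $A_\xi$ is invertible of index $i$, with the weight $(2\pi)^{-N/2}e^{-\|\xi\|^2/2}$, gives \eqref{CL}.

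\begin{proof}[Proof of Theorem \ref{main}]
If $c>0$, compose $f$ with the umbilical inclusion of $\Q_c^{n+m}$ in $\R^{n+m+1}$. This adds a normal direction with shape operator $\sqrt c\,I$. It turns $H^2$ into $c+H^2$ and changes neither $\rho^\perp$ nor $\rho_k$. So we may assume that $c=0$ and $f\colon M^n\to\R^N$. Since $\rho_k\leq\rho_{n-1}$, the function $H^2-\rho^\perp-\rho_k$ is at least $\varphi(\alpha_f)\geq0$.

Put $\varepsilon(n)=(2\pi)^{n/2}/C(n)$. The second inequality in \eqref{mainineq} follows from $\mu_i\geq b_i$, and the first is trivial if $\mu(M)=0$. Assume that $\mu(M)\geq1$. By \eqref{morse}, every Morse function $h$ satisfies
$$
4\mu(h)-\mu_0(h)-\mu_n(h)\geq3\mu(h)-2\geq\mu(h)\geq\mu(M).
$$
Average this over the height functions. By \eqref{CL} and Proposition \ref{prop},
\begin{align*}
\mu(M)&\leq\int_{\R^N}\big(4\mu(h_u)-\mu_0(h_u)-\mu_n(h_u)\big)\,d\gamma(u)\\
&=(2\pi)^{-n/2}\int_{M^n}\Psi(\alpha_f)\,dM
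\leq\frac{E_k(f)}{\varepsilon(n)}.
\end{align*}
This proves \eqref{mainineq}.

Now take $h$ with $\mu(h)=\mu(M)$. If $E_k(f)<\varepsilon(n)$, then $\mu(h)=0$. By \eqref{morse}, $h$ has just two critical points, so $M^n$ is homeomorphic to $\Sf^n$ by Reeb's theorem \cite[Theorem 4.1]{Mi}.

If $E_k(f)<2\varepsilon(n)$, the only further possibility is $\mu(h)=1$, and then $\mu_0(h)+\mu_n(h)\leq3$. If this sum is $2$, then $h$ has three critical points and $M^n$ is an Eells-Kuiper manifold. If it is $3$, we may assume, replacing $h$ by $-h$ if necessary, that $\mu_0(h)=2$ and $\mu_n(h)=1$. The remaining critical point has index one by \eqref{ends}. The complement of an open disc around the maximum thus consists of two discs and a $1$-handle. It is connected, so the handle joins the two discs and the complement is itself a disc. Hence $M^n$ is a union of two discs along their boundaries, and is homeomorphic to $\Sf^n$.
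\end{proof}

\section{A counterexample to the pointwise estimate}

The proof in \cite{OPV} rests on Proposition 9(i) there, which asserts that for $1\leq k\leq n-1$ there is $\delta>0$, independent of $\beta$, with
\begin{equation}\label{false}
H^2-\rho^\perp-\rho_k\geq\delta\,\psi_0(\beta)^{2/n},\qquad
\psi_0(\beta)=\int_{\{u\in\Sf^{m-1}:\,0<\Ind A_u<n\}}|\det A_u|\,dS_u.
\end{equation}
The following example shows that no such $\delta$ exists when $n,m\geq3$.

\begin{example}\label{ex}
Let $P=\diag(1,1,0,\dots,0)$. For small $t>0$, put $b=(2-t^2)/((n-2)t)$ and define $\beta_t$ by
$$
A_1=\begin{pmatrix}1&0\\0&-1\end{pmatrix}\oplus0,\quad
A_2=\begin{pmatrix}0&1\\1&0\end{pmatrix}\oplus0,\quad
A_3=bI+tP,
$$
and $A_a=0$ for $a>3$. By \eqref{ric},
$$
\Ric=\big((n-1)b^2+2bt\big)I+\big((n-2)bt+t^2-2\big)P.
$$
The coefficient of $P$ is zero, so $\rho_k=\rho$ for all $k$. We have $\sum_a\|B_a\|^2=4+2(n-2)t^2/n$. Since $A_3$ commutes with $A_1$ and $A_2$, we also have $\sum_{a,a'}\|[B_a,B_{a'}]\|^2=16$. Hence \eqref{perp} and \eqref{trace} give
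$$
H^2-\rho^\perp-\rho_k=\frac{2(n-2)}{n^2(n-1)}\,t^2.
$$

For $u\in\Sf^{m-1}$, put $r=(u_1^2+u_2^2)^{1/2}$. The eigenvalues of $A_u$ are $(b+t)u_3\pm r$ and $bu_3$, the last with multiplicity $n-2$. Consider the band
$$
U_t=\{u\in\Sf^{m-1}:r\geq1/2,\ \ 1/8\leq bu_3\leq1/4\}.
$$
For small $t$ we have $0<(b+t)u_3\leq1/3$ on $U_t$. There $A_u$ has index one and $|\det A_u|\geq(1/4-1/9)\,8^{2-n}$. The width of the band, and hence its volume, is comparable to $1/b$, that is, to $t$. So $\psi_0(\beta_t)\geq\kappa t$ for some $\kappa>0$ independent of $t$. Then \eqref{false} would bound $t^2$ from below by a positive multiple of $t^{2/n}$, which is impossible as $t\to0$.
\end{example}

\begin{remark}
The estimate \eqref{false} is deduced in \cite{OPV} from Lemma 5 and Sublemma 6. The proof of the sublemma applies the Gram-Schmidt process to a sequence of bases of $W$ and takes the resulting coefficients to be convergent. They need not be bounded when the bases degenerate, and this is what happens in Example \ref{ex}. The forms $\beta_t/\|\beta_t\|$ converge to a nonzero umbilical form, while all the directions $u$ in which $A_u$ is indefinite approach the equator $u_3=0$. Lemma \ref{aux} is not affected, because $\Psi(\beta_t)<0$ for small $t$.
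\end{remark}

\begin{remark}
In Example \ref{ex}, $H^2-\rho^\perp-\rho_k\to0$ while $n(n-1)(H^2-\rho)\geq4$. So Theorem \ref{main} cannot be reduced to the result of Shiohama and Xu by comparing the integrands pointwise. In contrast, for $0\leq\lambda<1$ Theorem \ref{ddvv} gives $H^2-\lambda\rho^\perp-\rho\geq(1-\lambda)(H^2-\rho)$. Moreover, if $0<\Ind A_u<n$, then each eigenvalue of $A_u$ is bounded in absolute value by the difference of the extreme ones, so $|\det A_u|\leq(2\|B_u\|)^n$. Together with \eqref{trace}, these two facts prove Proposition 9(ii) of \cite{OPV} directly. Theorem 4 there is thus unaffected by the example.
\end{remark}

\end{document}
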